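# Load-induced solidification of ultrathin water film between flat diamond plates: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monolayer of interacting water molecules between rigid plates with the lattice of diamond (001) is studied analytically at constant temperature and pressure $P$. The walls repel exponentially, and the admissible water models include TIP4P with a small core. It is proved that a high load brings a film of arbitrarily large area to a solidlike state, ordered both normal and parallel to the plates. The frequency of molecular passages between surface cells equals $P^{1/2}\exp(-PV^*/k_{\rm B}T)$ up to constant factors. The activation volume $V^*$ is found in closed form and does not depend on the water model. With a Langevin thermostat, the diffusion constant obeys an upper bound with the same exponent. For aligned plates Amontons' law is derived with its exact high-load coefficient. For misaligned plates and coverage below one half, static friction on exponentially long times is shown to lie between two multiples of the load. The results are asymptotic in the load.

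## 1. Introduction

Two solids pressed together usually remain separated by one or two layers of adsorbed molecules, very often water. The state of this boundary film largely decides the friction of the contact. Experiments and simulations have established the following picture:

1. Confinement and load make a film layered, slow and able to sustain shear [1–3]. Khomenko and Prodanov [4] simulated TIP4P water between rigid diamond plates for up to 137 ps. They found that load lowers the diffusion constant and produces a solidlike state. In their monolayer of 196 molecules they saw no in-plane order, and the mean friction force saturated at high load.
2. Monolayer water has a rich phase diagram [5]. Its melting temperature and diffusion constant depend strongly on the registry of the walls [6]. The measured relaxation time of confined water grows exponentially with pressure [7].
3. An adsorbed layer gives static friction linear in the load even between incommensurate plates [8]. Commensurate plates are pinned in equilibrium, whereas incommensurate ones are expected to creep [9,10].

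The closest analytical work is that of Müser, Wenning and Robbins [11], who obtained Amontons' law from exponential wall repulsion. They neglected interactions within the film and discussed thermal activation qualitatively. The related study [12] concerns dilute molecules. To our knowledge, neither the solidification nor the friction law has been proved for an interacting film at finite temperature.

In this article such proofs are given for the geometry and water model of [4], with the wall repulsion of [11]. The objective is to replace the observed decrease of mobility by an explicit law, to decide whether a monolayer orders in the plane, and to determine the friction at high load.

## 2. Model

The outer atomic plane of diamond (001) is a square lattice with spacing $b=2.522$ Å, which is taken as the unit of length. The horizontal coordinates $\mathbf x=(x_1,x_2)$ run along its axes, so that [010] is a diagonal. The periodic box is compatible with both plates and contains $A$ unit cells. The film consists of $N=\theta A$ rigid molecules of mass $m$, where $0<\theta<1$. For the monolayer of [4], $\theta=196/288$.

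The lower plate is fixed. The upper one has mass $M\ge Nm$, height $h$ and horizontal displacement $\mathbf s$, and is turned by a fixed rotation $Q$. For aligned plates $Q=1$. A molecule whose oxygen is at $\mathbf r=(\mathbf x,z)$ has the wall energy

$$W=\varepsilon\,e^{[\eta(\mathbf x)-z]/\xi}+\varepsilon\,e^{[\tilde\eta(\mathbf x)+z-h]/\xi},\tag{1}$$

$$\eta(\mathbf x)=\delta\,(\sin^2\pi x_1+\sin^2\pi x_2),\qquad \tilde\eta(\mathbf x)=\eta\big(Q(\mathbf x-\mathbf s)\big).\tag{2}$$

Here $\xi$ is the range of the repulsion and $\delta>0$ is the corrugation; we put $a=\delta/\xi$. Integer points are the *hollows* of the lower plate, and the lines with half-integer $x_1$ or $x_2$ are its *ridges*. The same terms are used for the upper plate. Under the pressure $P$ and the shear stress $\boldsymbol\mu P$ the potential energy is

$$U+\sum_i W_i+PAh-PA\,\boldsymbol\mu\cdot\mathbf s.\tag{3}$$

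The water–water energy $U$ is symmetric in the molecules, smooth where finite, and invariant under vertical translations. Let $u$ be its change when one molecule is added to any configuration of finite energy, and let $\beta=1/k_{\rm B}T$. We assume that for some constant $B\ge0$

$$\beta u\ge -B\ \text{ always},\qquad \beta\bar u\le B\ \text{ at every free point}.\tag{4}$$

The bar denotes the uniform average over orientations of the added molecule. A point is *free* if no other oxygen is horizontally closer to it than $1/2$.

The TIP4P model [13] with a smooth cutoff in the O–O distance satisfies (4) after one necessary repair. Its opposite charges can meet at O–O distances below 1.11 Å, so that strictly it has no Gibbs state. We add a core which is infinite below 1.15 Å and vanishes above 1.2 Å, where the Lennard-Jones (LJ) energy is still about $10^5k_{\rm B}T$ at room temperature. The pair energy is then bounded below and the number of neighbours within the cutoff is bounded, which gives the first condition. At a free point all O–O distances are at least 1.26 Å, so the LJ terms are bounded. Orientational averaging spreads each charge over a sphere, whose potential is bounded. This gives the second condition.

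The motion obeys Hamilton's equations, with Langevin friction $\gamma\ge0$ and the corresponding thermal noise acting on all momenta. The case $\gamma=0$ is Newtonian dynamics. Unless stated otherwise, $\boldsymbol\mu=0$ and the initial state is the Gibbs state. Given the configuration, each component of an oxygen velocity is then Gaussian. Its variance lies between $k_{\rm B}T/m$ and $v^2=k_{\rm B}T(1/m+r_{\rm O}^2/I)$, where $r_{\rm O}$ is the distance of the oxygen from the centre of mass and $I$ is the smallest moment of inertia.

As in [11], the dependence on the gap factorizes. With $\zeta=z-h/2-(\eta-\tilde\eta)/2$ one has $\beta W=\lambda w$, where

$$\lambda=2\beta\varepsilon e^{-h/2\xi},\qquad w=e^{(\eta+\tilde\eta)/2\xi}\cosh(\zeta/\xi)\ge1.\tag{5}$$

Let $q$ denote the coordinates $\mathbf x,\zeta$ and the orientations of all molecules, with the orientational measure normalized to one. In these variables $U$ does not depend on $h$, and the Gibbs measure is proportional to

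$$\lambda^{N\kappa-1}e^{-N\lambda\bar w-\beta U}\,d\lambda\,d\mathbf s\,dq,\qquad \bar w=\frac1N\sum_i w_i,\qquad \kappa=\frac{2\xi\beta P}{\theta}.\tag{6}$$

The parameter $\kappa$ is the dimensionless load. Integration over $\lambda$ leaves the weight $\bar w^{-N\kappa}e^{-\beta U}$, and we define

$$Y(\kappa,\mathbf s)=\int \bar w^{-N\kappa}e^{-\beta U}dq.\tag{7}$$

By (6), $N\lambda\bar w$ has the gamma distribution of shape $N\kappa$. Chernoff's inequality therefore gives

$${\rm Prob}\,(|\lambda\bar w-\kappa|>y)\le2e^{-Ny^2/4\kappa},\qquad 0<y\le\kappa.\tag{8}$$

Below, $c$, $C$ and $\kappa_0$ are positive constants which may depend on $\theta,\delta,\xi$ and on the water model at the given temperature. They never depend on $N$, $\kappa$, $\gamma$, $Q$ or time. The notation $f\asymp g$ means $cg\le f\le Cg$.

## 3. Observables, results and discussion

The lateral diffusion constant of a molecule and the in-plane order parameter are

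$$D=\limsup_{t\to\infty}\frac{\langle[x_1(t)-x_1(0)]^2\rangle}{2t},\qquad S=\langle\cos2\pi x_1\rangle.\tag{9}$$

The quantity $S^2$ is the Debye–Waller factor. We also use the mean frequency $\nu$ with which $x_1$ crosses half-integer values. By the equilibrium flux formula, $\nu\asymp v\rho(1/2)$, where $\rho$ is the probability density of $x_1$ modulo 1.

Two general estimates are needed. The first combines Widom's insertion method [14] with a count of free points.

**Lemma 1.** *Fix the plates. Let $W$ be any lattice-periodic wall potential, possibly taking infinite values, with $0<J=\int_{\rm cell}e^{-\beta W}d\mathbf r<\infty$. Let $p(\mathbf r)$ be the probability density of one molecule folded into the unit cell, and let $Z_N$ be the configurational integral. Then, with $K=e^{2B}/(1-\theta)$,*

$$K^{-1}\le\frac{p(\mathbf r)}{e^{-\beta W(\mathbf r)}/J}\le K,\qquad K^{-N}\le\frac{Z_N}{(AJ)^N}\le K^N.\tag{10}$$

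*Proof.* Fix the other molecules. Let $\hat y(\mathbf r)$ be the sum of $\overline{e^{-\beta u}}$ over the $A$ lattice translates of $\mathbf r$. Each molecule is horizontally closer than $1/2$ to at most one translate, so at least $(1-\theta)A$ translates are free. By (4) and Jensen's inequality,

$$(1-\theta)Ae^{-B}\le\hat y(\mathbf r)\le Ae^{B}.$$

The conditional folded density is $e^{-\beta W}\hat y/\int_{\rm cell}e^{-\beta W}\hat y\,d\mathbf r$. Averaging it over the other molecules gives the first estimate. Adding the molecules one at a time gives the second. ∎

The next estimate converts static information into a bound on motion. It uses the forward–backward martingale argument of Lyons and Zheng [15]. For related one-particle results see [16,17].

**Lemma 2.** *Let $\Phi$ be a smooth function of the coordinates whose gradient is bounded and box-periodic. In equilibrium,*

$$\langle[\Phi(t)-\Phi(0)]^2\rangle\le\langle\dot\Phi^2\rangle\min\{t^2,\,2t/\gamma\}.\tag{11}$$

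*Proof.* The first bound follows from stationarity and the Cauchy–Schwarz inequality. For the second, note that $g=\dot\Phi$ is linear in the momenta, so Itô's formula gives

$$g(t)-g(0)=\int_0^tG\,dt'-\gamma\int_0^tg\,dt'+\mathcal M.$$

Here $G$, the Hamiltonian derivative of $g$, is even in the momenta. The martingale term satisfies $\langle\mathcal M^2\rangle=2\gamma\langle g^2\rangle t$.

Reversing time and momenta preserves the law of the process. For the reversed trajectory the same identity reads

$$g(t)-g(0)=\int_0^tG\,dt'+\gamma\int_0^tg\,dt'+\mathcal M',$$

where $\mathcal M'$ is distributed as $\mathcal M$. Subtraction gives $2\gamma[\Phi(t)-\Phi(0)]=\mathcal M-\mathcal M'$, whose mean square is at most $8\gamma\langle g^2\rangle t$. ∎

For $0<\ell<1/2$ choose a smooth, odd, nondecreasing staircase $\Psi$ with $\Psi(x+1)=\Psi(x)+1$, $\Psi'\le1/\ell$, and $\Psi=0$ for $|x|\le1/2-\ell$. Then $|x-\Psi(x)|\le1/2$. Let $p_\ell$ be the probability that $x_1$ is within $\ell$ of a half-integer. Lemma 2 with $\Phi=\Psi(x_1)$ yields

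$$\langle[x_1(t)-x_1(0)]^2\rangle^{1/2}\le1+\frac{vt\,p_\ell^{1/2}}{\ell},\qquad D\le\frac{v^2p_\ell}{\gamma\ell^2}.\tag{12}$$

Neither lemma uses the special form (1). That form enters now, when the plates move under the load.

**Theorem 1 (solidification).** *Let $Q=1$ and $\Gamma=e^{\delta/\xi}-1$. For $\kappa\ge\kappa_0$ and all $N\ge\kappa^2$,*

$$1-S\le C/\kappa,\qquad\langle|z-h/2|\rangle\le C\kappa^{-1/2},\tag{13}$$

$$\nu\asymp v\,\kappa^{1/2}e^{-\Gamma\kappa},\tag{14}$$

$$D\le C\,(v^2/\gamma)\,\kappa\,e^{-\Gamma\kappa}.\tag{15}$$

*For every $\gamma\ge0$, the root-mean-square displacement along $x_1$ is at most $1+Cvt\,\kappa^{1/2}e^{-\Gamma\kappa/2}$.*

*Proof.* By periodicity take $|s_1|,|s_2|\le1/2$. From (2) and (5),

$$w=w_*(\mathbf s)\exp\Big[a\sum_{k}\cos\pi s_k\,\sin^2\pi\Big(x_k-\frac{s_k}2\Big)\Big]\cosh\frac\zeta\xi,\qquad \ln w_*=\frac a2\sum_k(1-\cos\pi s_k).\tag{16}$$

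We first bound $Y$ for $\kappa\ge2$. We have $\bar w^N\ge\prod_iw_i$, $\beta U\ge-NB$ and $w\ge e^{\eta/2\xi}\cosh(\zeta/\xi)$. These inequalities hold for any $Q$ and give

$$Y(\kappa/2,\mathbf s)\le(Ce^BA\kappa^{-3/2})^N,\tag{17}$$

with $C$ independent of $B$. For a lower bound, restrict every molecule to $|\mathbf x-\mathbf s/2|\le\kappa^{-1/2}/2$ modulo the lattice and to $|\zeta|\le\kappa^{-1/2}$. There $w\le w_*(1+C/\kappa)$. Lemma 1, applied to the potential which is zero on this set and infinite elsewhere, gives

$$Y(\kappa,\mathbf s)\ge(cA\kappa^{-3/2})^N\,w_*(\mathbf s)^{-N\kappa}.\tag{18}$$

Since $w_*^\kappa\le C$ for $|\mathbf s|\le\kappa^{-1/2}$, it follows that

$$\langle\bar w^{N\kappa/2}\rangle=\frac{\int Y(\kappa/2,\mathbf s)\,d\mathbf s}{\int Y(\kappa,\mathbf s)\,d\mathbf s}\le\kappa\,C^N\le e^{C'N}.\tag{19}$$

Jensen's inequality now gives $\langle\ln w_i\rangle\le\langle\ln\bar w\rangle\le C/\kappa$. By (5), the averages of $\eta$, $\tilde\eta$ and $\ln\cosh(\zeta/\xi)$ are each at most $C/\kappa$. Since $\ln\cosh y\ge c\min(y^2,|y|)$, this proves (13).

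Next we locate the plates. By (19) and Markov's inequality, $\bar w\le1+C_1/\kappa$ except with probability $e^{-(\Gamma+1)\kappa}$, provided $C_1$ is large and $\kappa\ge C_1$. Apply also (8) with $y=2\sqrt{\Gamma+1}$ and $N\ge\kappa^2$, and use $\bar w\ge w_*\ge1+c|\mathbf s|^2$. Then

$$|\lambda-\kappa|\le C,\qquad|\mathbf s|^2\le C/\kappa\tag{20}$$

holds except with probability $3e^{-(\Gamma+1)\kappa}$.

Finally we estimate the density near a ridge. Fix plates satisfying (20), so that $w_*$ and $\cos\pi s_k$ equal $1+O(1/\kappa)$. The function $\lambda w$ has the minimum $\kappa+O(1)$, which is uniformly nondegenerate in its three variables. Hence $J\asymp\kappa^{-3/2}e^{-\kappa}$.

For fixed $x_1$ with $|x_1-1/2|\le\kappa^{-1/2}$, the minimum of $\lambda w$ over $x_2$ and $\zeta$ is $\kappa e^a+O(1)$. The integral of $e^{-\lambda w}$ over these two variables is therefore $\asymp\kappa^{-1}\exp(-\kappa e^a)$. By Lemma 1, the conditional density of $x_1$ is $\asymp\kappa^{1/2}e^{-\Gamma\kappa}$ throughout this strip.

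For plates violating (20), formula (16) shows that $w$ at $x_1=1/2$ is no smaller than anywhere on the half-period $|x_1-s_1/2|\le1/4$, at equal $x_2$ and $\zeta$. The conditional density at $1/2$ is thus at most $2K$.

Averaging over the plates gives $\rho(1/2)\asymp\kappa^{1/2}e^{-\Gamma\kappa}$, which is (14). It also gives $p_\ell\le Ce^{-\Gamma\kappa}$ for $\ell=\kappa^{-1/2}$, and (12) yields the remaining claims. ∎

In physical units $\Gamma\kappa=PV^*/k_{\rm B}T$, where

$$V^*=\frac{2\xi b^2}{\theta}\left(e^{\delta/\xi}-1\right).\tag{21}$$

Hydrogen bonding thus affects the prefactor in (14), but neither the exponent nor the power of the load. The volume (21) exceeds the value $2\delta b^2/\theta$ obtained by lifting the plate over a molecule on a ridge. The reason is that the other molecules hold the gap fixed while one of them crosses.

By (13), the Debye–Waller factor of the monolayer tends to one. The order is imposed by the walls, and a fraction $1-\theta$ of the hollows stays empty. In [4] this fraction would be about one third, which could make such order hard to recognize in snapshots.

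We now turn to friction.

**Theorem 2 (aligned plates).** *Let $Q=1$, $\mu_{\rm s}=\pi\delta$ and $\mu_*=\max(|\mu_1|,|\mu_2|)$.*

*(a) Let $\mu_*=\mu_{\rm s}\sin\varphi$ with $0\le\varphi<\pi/2$, and let $\kappa\ge2$. Start from the Boltzmann distribution of (3) restricted to the square $|s_1|,|s_2|<1/2$. The probability that $\mathbf s$ leaves this square before time $t$ is at most*

$$vt\,\exp\Big\{-\beta PA\delta\Big[\cos\varphi-\Big(\frac\pi2-\varphi\Big)\sin\varphi\Big]+CN\ln\kappa\Big\}.\tag{22}$$

*(b) If $\mu_*>\mu_{\rm s}$, the mean position of the upper plate cannot stay bounded, at any load and for any $N$.*

*Proof.* (a) Since $\bar w\ge w_*$ and $w_*\le e^a$, estimate (17) gives

$$Y(\kappa,\mathbf s)\le w_*^{-N(\kappa-1)}Y(1,\mathbf s)\le(CA)^Nw_*^{-N\kappa}.$$

Together with (18), this shows that the weight $e^{\beta PA\boldsymbol\mu\cdot\mathbf s}Y(\kappa,\mathbf s)$ of $\mathbf s$ equals $A^N\exp[-\beta PA\,E(\mathbf s)+O(N\ln\kappa)]$, where

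$$E(\mathbf s)=\sum_k\big[\delta(1-\cos\pi s_k)-\mu_ks_k\big].$$

This function is convex on the square and is minimal at $\sin\pi s_k=\mu_k/\mu_{\rm s}$. Its least value on the boundary exceeds the minimum by $\delta[\cos\varphi-(\pi/2-\varphi)\sin\varphi]$.

To bound the normalization from below, integrate within distance $1/\kappa$ of the minimum, where $\beta PAE$ changes by $O(N)$. The normalized density on the boundary is then at most the exponential in (22).

The unrestricted Boltzmann measure is invariant under the driven motion and, with the same normalization, dominates the initial distribution. The exit probability is therefore at most $t$ times its flux through the boundary. The thermal velocity of the plate is at most $v$, and (22) follows.

(b) As in [11], the exponential form (1) ties the lateral force on the upper plate to the normal one. Since $|\partial_k\eta|\le\mu_{\rm s}$, the forces exerted by the film satisfy $|F_k|\le\mu_{\rm s}F_z$. By symmetry suppose that $\mu_1>\mu_{\rm s}$. The equations of motion for $X=\langle s_1+\mu_{\rm s}h\rangle$ give

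$$M(\ddot X+\gamma\dot X)=PA(\mu_1-\mu_{\rm s})+\langle F_1+\mu_{\rm s}F_z\rangle\ge PA(\mu_1-\mu_{\rm s})>0,$$

so $X\to\infty$. ∎

The square bracket in (22) is positive and $\beta PA=N\kappa/2\xi$. At any fixed shear ratio below the threshold, a sufficiently loaded contact therefore survives for a time exponential in the total load $PA$. The high-load static friction coefficient is exactly $\pi\delta/b$ along a lattice axis and $\sqrt2\,\pi\delta/b$ along [010]. Thus the maximal-slope rule of the cobblestone picture (see [11]) remains exact for a thermal, interacting film.

This need not conflict with the saturation seen in [4], where both plates were free and the driving force was constant. A pinned contact then accelerates as a whole. If momentum exchange with the thermostat is neglected, the mean friction force is $(M+Nm)/(2M+Nm)$ times the driving force at every load. We offer this only as an interpretation of those data.

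Misaligned plates require a different argument, because their pinning is not expected to come from an equilibrium barrier in $\mathbf s$ [10]. The integer vectors $\mathbf k$ for which $Q^{\rm T}\mathbf k$ is also integer form a square sublattice. Let $\Sigma$ be its index, so that its shortest nonzero vector has length $\sqrt\Sigma$. Incommensurate plates correspond to $\Sigma\to\infty$. Let $D_{\rm pl}$ be the diffusion constant of the upper plate, defined as in (9).

**Theorem 3 (misaligned plates).** *Let $\theta<1/2$. There are positive $\Sigma_0$, $\Gamma_1$ and $\mu_-$, depending only on $\theta,\delta,\xi$, such that the following holds for $\Sigma\ge\Sigma_0$, $\kappa\ge\kappa_0$ and all $N$.*

*(a) Without shear,*

$$D\le C\frac{v^2}{\gamma}e^{-\Gamma_1\kappa},\qquad D_{\rm pl}\le C\frac{v^2}{\gamma N}e^{-\Gamma_1\kappa}.\tag{23}$$

*(b) For $|\boldsymbol\mu|\le\mu_-$ there is a thermal initial state, constructed below, for which*

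$${\rm Prob}\Big(\max_{t'\le t}|\mathbf s(t')-\mathbf s(0)|>3\Big)\le CN(1+vt)\,e^{-\Gamma_1\kappa}.\tag{24}$$

*(c) For $|\boldsymbol\mu|>\sqrt2\,\mu_{\rm s}$ the mean position of the upper plate cannot stay bounded.*

*Proof.* We first show that there are more deep sites than molecules. A shift by $(1/2,1/2)$ turns $\eta$ into $2\delta-\eta$, so the set $\{\eta<\delta\}$ fills half of the cell. Choose $\alpha<1$ such that $\{\eta<\alpha\delta\}$ has area greater than $\theta$. Choose a trigonometric polynomial which lies below the indicator of this open set and has mean $\theta'>\theta$.

The average of $e^{2\pi i\mathbf k\cdot Q(\mathbf R-\mathbf s)}$ over the lower hollows $\mathbf R$ vanishes for integer $\mathbf k$ with $0<|\mathbf k|<\sqrt\Sigma$. For large $\Sigma$ the polynomial therefore averages to $\theta'$ over the points $Q(\mathbf R-\mathbf s)$. Hence, for every $\mathbf s$, at least $\theta'A$ lower hollows have $\tilde\eta<\alpha\delta$. Call them deep.

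Fix numbers with $e^{\alpha a/2}<w_{\rm d}<w_{\rm r}<e^{a/2}$. By (5), one can choose $\ell>0$ so small that:

- $w\le w_{\rm d}$ when $\mathbf x$ is within $\ell$ of a deep hollow and $|\zeta|\le\ell$;
- $w\ge w_{\rm r}\cosh(\zeta/\xi)$ when $\mathbf x$ is within $2\ell$ of a ridge of either plate.

Let $p_{\rm r}$ be the probability that a given molecule is within $2\ell$ of such a ridge. In estimating it we keep all constants independent of $B$ and assume $2B\le\kappa$.

As in Lemma 1, for each small offset from the deep hollows at least $(\theta'-\theta)A$ of the resulting points are free. Adding molecules one at a time near these hollows gives

$$Y(\kappa,\mathbf s)\ge(cAe^{-B}w_{\rm d}^{-\kappa})^N.$$

With (17) this implies $\langle\bar w^{N\kappa/2}\rangle\le C^{N\kappa}$. Thus $\bar w\le C_2$ for a suitable constant $C_2$, except with probability $e^{-N\kappa}$. Using (8) with $y=\kappa/2$, we get $\lambda\ge\kappa/2C_2\ge1$ except with probability $3e^{-\kappa/16}$.

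Now fix the plates, with $\lambda\ge1$, and the other molecules. The Boltzmann integral of the given molecule near the deep hollows is at least $cAe^{-B-\lambda w_{\rm d}}$. Near the ridges it is at most $CAe^{B-\lambda w_{\rm r}}$. Consequently,

$$p_{\rm r}\le Ce^{2B-2\Gamma_1\kappa},\qquad2\Gamma_1=\min\Big\{\frac{w_{\rm r}-w_{\rm d}}{2C_2},\frac1{16}\Big\}.\tag{25}$$

This derivation remains valid if $U$ depends on $\mathbf s$ with the periods of the box.

Next we construct a coordinate which follows the plate but changes only at ridges. Let $\Psi$ act on vectors componentwise, let $\mathbf x^{(i)}$ be the horizontal position of molecule $i$, and put

$$\boldsymbol\Phi_i=\Psi(\mathbf x^{(i)})-Q^{-1}\Psi\big(Q(\mathbf x^{(i)}-\mathbf s)\big),\qquad\boldsymbol\Phi=\frac1N\sum_i\boldsymbol\Phi_i.\tag{26}$$

The vectors $\mathbf d_i=\mathbf s-\boldsymbol\Phi_i$ are box-periodic and satisfy $|\mathbf d_i|\le\sqrt2$. The gradient of $\boldsymbol\Phi_i$ is bounded, and it vanishes unless molecule $i$ is within $\ell$ of a ridge.

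(a) The bound on $D$ follows from (12) and (25). Given the configuration, the velocities of different molecules and of the plate are independent and centred. Hence

$$\langle|\dot{\boldsymbol\Phi}|^2\rangle\le Cp_{\rm r}\Big(\frac{v^2}N+\frac{k_{\rm B}T}M\Big)\le \frac{C'p_{\rm r}v^2}N.$$

Lemma 2 and $|\mathbf s-\boldsymbol\Phi|\le\sqrt2$ give the bound on $D_{\rm pl}$.

(b) Split the shear energy as

$$-PA\,\boldsymbol\mu\cdot\mathbf s=-PA\,\boldsymbol\mu\cdot\boldsymbol\Phi-\frac P\theta\sum_i\boldsymbol\mu\cdot\mathbf d_i.$$

Define an auxiliary system by dropping the first term and including the second in $U$. It is periodic, and we take its Gibbs state as the initial state. It satisfies (4) with $B$ replaced by $B'=B+\kappa|\boldsymbol\mu|/(\sqrt2\,\xi)$. Put $\mu_-=\xi\Gamma_1/\sqrt2$. Then $2B'\le2B+\Gamma_1\kappa\le\kappa$ for large $\kappa$, and (25) gives $p_{\rm r}\le Ce^{2B-\Gamma_1\kappa}$ for the auxiliary system.

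Let $\chi(\mathbf x,\mathbf s)\in[0,1]$ be a smooth function with bounded gradient, equal to 1 within $\ell$ of a ridge and to 0 beyond $2\ell$. In the stationary auxiliary motion, the probability that a given molecule comes within $\ell$ of a ridge by time $t$ is at most

$$\langle\chi\rangle+t\langle|\dot\chi|\rangle\le p_{\rm r}(1+Cvt).$$

Sum this over the $N$ molecules. Outside the resulting event, the dropped term exerts no force up to time $t$. The driven and auxiliary trajectories with the same noise then coincide, and $\boldsymbol\Phi$ stays constant. Thus $\mathbf s$ moves by at most $2\sqrt2<3$, which proves (24).

(c) Repeat the proof of Theorem 2(b) along the direction of $\boldsymbol\mu$, using $|\nabla\eta|\le\sqrt2\,\mu_{\rm s}$. ∎

By the Einstein relation, the drag coefficient of the plate is $k_{\rm B}T/D_{\rm pl}$. According to (23), the drag per unit area grows at least exponentially with pressure, however large $\Sigma$ is. Parts (b) and (c) place the static friction stress between $\mu_-P$ and $\sqrt2\,\mu_{\rm s}P$ for observation times with $1+vt\ll e^{\Gamma_1\kappa}/N$.

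For illustration, the wall parameters can be matched roughly to the C–O diameter $\sigma=2.71$ Å of [4]. Hard-sphere geometry gives $\delta=(\sigma^2-b^2/4)^{1/2}-(\sigma^2-b^2/2)^{1/2}\approx0.36$ Å, and the $r^{-12}$ repulsion gives $\xi\approx\sigma/12\approx0.23$ Å. For aligned plates at $\theta=196/288$ one then finds $V^*\approx16$ Å$^3$ and a friction coefficient of about 0.63 along [010].

The results have four limitations:

1. The constants depend on the worst-case value of $B$, which is very large for TIP4P. The theorems establish the high-load laws of the model, but do not certify that the loads of [4] reach this regime.
2. They concern a monolayer and the repulsive walls (1). The two-layer film and the load dependence for LJ walls are not treated.
3. The exponent $\Gamma$ is exact for $\nu$. For $D$ only the upper bound is proved, since crossings may be reversed.
4. Estimate (24) contains a factor $N$, so it covers exponentially large but not infinite contacts.

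## 4. Conclusion

The main result is a proof that a high load brings an interacting water monolayer between rigid, exponentially repulsive crystalline plates to a solidlike state, for arbitrarily large area. The film orders in the plane as well as across the gap. Its ridge-crossing frequency follows the law (14), with the activation volume (21) fixed by the walls and the coverage alone. The same exponent bounds the diffusion constant. Static friction does not saturate with load. For aligned plates it obeys Amontons' law with an exact limiting coefficient, and the lifetime of the pinned state is at least exponential in the total load. For misaligned plates below half coverage, it lies between two multiples of the load over exponentially long times.
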